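\documentclass[a4paper,11pt]{article}

\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\sltwo{\mathfrak{sl}_2}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\title{Coplanar quadruples, space curves, and the four-dimensional Elekes--Szab\'o theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that $n$ points on an irreducible non-planar algebraic curve in real $3$-space span $O(n^{45/17+\eps})$ coplanar quadruples, unless the curve is a quartic lying on two quadrics.
This goes below the exponent $8/3$ that Raz, Sharir and De Zeeuw, and Lin and Swanepoel, obtained from incidence bounds of Szemer\'edi--Trotter type.
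More generally, we lower the exponent in the real four-dimensional Elekes--Szab\'o theorem from $8/3$ to $45/17+\eps$ for every polynomial that is not locally of one of two group-related forms.
We also raise the expansion exponent of a generic polynomial in three variables from $3/2$ to $7/4-\eps$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $P$ be a set of $n$ points on an irreducible non-planar algebraic curve in real projective $3$-space.
A \emph{coplanar quadruple} of $P$ consists of four distinct points of $P$ in a common plane.
There are $O(n^3)$ of them, and this order is attained on the \emph{quartics of the first species}, which are the quartic curves contained in two distinct quadrics.
On such a curve, coplanarity is a linear equation in a group.
For the same reason, these curves appear in the structure theorems of Ball \cite{Ball} and of Lin and Swanepoel \cite{LS} for sets with few ordinary planes.

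Raz, Sharir and De Zeeuw \cite{RSZ4} proved that the number of coplanar quadruples is $O(n^{8/3})$ if the curve is not a quartic.
Lin and Swanepoel \cite[Theorem~1.4]{LS} extended this bound to the remaining quartics, those of the \emph{second species}.
Both results hold over $\CC$, and both depend on the four-dimensional version \cite{RSZ4} of a theorem of Elekes and Szab\'o \cite{ES}.
It says that an irreducible polynomial $F(x,y,z,w)$ involving all four variables has $O(n^{8/3})$ zeros in a product of four $n$-element sets, unless the equation $F=0$ is locally equivalent to $x+y+z+w=0$.

The exponent $8/3$ is the Szemer\'edi--Trotter exponent for $n^2$ points and $n^2$ curves.
For polynomials in three variables, Solymosi and Zahl \cite{SoZ} improved the corresponding exponent $11/6$ of \cite{RSZ3} to $12/7$, by recovering a loss in the Cauchy--Schwarz inequality.
The argument in four variables has no such loss, and we know of no published improvement of $8/3$.

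Our first aim is to go below this exponent for every real curve on which the count cannot be cubic.
The following theorem is proved in Section~\ref{sec:quad}.
Note that $50/19<45/17<8/3$.

\begin{theorem}\label{thm:curves}
Let $\delta$ be an irreducible non-planar curve in $\RR\PP^3$ that is not a quartic of the first species, and let $\eps>0$.
Then any $n$ points on $\delta$ span $O(n^{45/17+\eps})$ coplanar quadruples.
If $\delta$ is a quartic of the second species, they span $O(n^{50/19+\eps})$ coplanar quadruples.
\end{theorem}

Stereographic projection gives the corresponding improvement of the bound $O(n^{8/3})$ for four-point circles in \cite{RSZ4}.

\begin{corollary}\label{cor:circles}
Let $\gamma$ be an irreducible curve in $\RR^2$ other than a line, a conic, a circular cubic or a bicircular quartic, and let $\eps>0$.
Then any $n$ points on $\gamma$ span $O(n^{45/17+\eps})$ concyclic quadruples.
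\end{corollary}

Our second aim is to improve the four-dimensional Elekes--Szab\'o theorem itself.
The exceptions that remain are relations in which one variable is acted on by translations or by linear fractional maps, in a way controlled by two of the others.

\begin{theorem}\label{thm:ES}
Let $F\in\RR[x,y,z,w]$ be irreducible, with no partial derivative identically zero.
Then at least one of the following holds, where all functions are real analytic and $\alpha,\beta$ are invertible.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $\eps>0$ and all $n$-element sets $A,B,C,D\subset\RR$, the polynomial $F$ has $O(n^{45/17+\eps})$ zeros in $A\times B\times C\times D$.\label{case:bound}
\item After permuting the variables, the real zero set of $F$ contains a graph
\[ w=f\bigl(\alpha(x)+u(y,z),\,v(y,z)\bigr) \]
over a non-empty open subset of $\RR^3$.\label{case:add}
\item After permuting the variables, the real zero set of $F$ contains a graph
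\[ \beta(w)=\frac{u_1(y,z)\,\alpha(x)+u_2(y,z)}{u_3(y,z)\,\alpha(x)+u_4(y,z)} \]
over a non-empty open subset of $\RR^3$.\label{case:proj}
\end{enumerate}
\end{theorem}

The same proof has a consequence for expanding polynomials.
By \cite{RSZ4}, a polynomial $f(x,y,z)$ that is not of additive or multiplicative form takes $\Omega(n^{3/2})$ values on a product of three $n$-element sets.
Raz \cite{Raz} obtained the exponent $5/3-\eps$ for $f=(x-y)^2+(q(x)-z)^2$, where $q$ is a polynomial of degree at least $3$.
Jahn and Raz \cite{JR} obtained larger exponents for polynomials in more variables.

\begin{theorem}\label{thm:expand}
Let $f\in\RR[x,y,z]$.
Suppose that for some $y,z,y',z'\in\RR$ the four functions of $x$
\[ \frac{f_y}{f_x}(x,y,z),\qquad \frac{f_z}{f_x}(x,y,z),\qquad \frac{f_y}{f_x}(x,y',z'),\qquad \frac{f_z}{f_x}(x,y',z') \]
are defined and linearly independent.
Then $|f(A\times B\times C)|=\Omega(n^{7/4-\eps})$ for every $\eps>0$ and all $n$-element sets $A,B,C\subset\RR$.
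\end{theorem}

The hypothesis holds for a generic polynomial of any degree at least $3$, and for Raz's polynomials whenever $\deg q\ge2$.
We verify this in Section~\ref{sec:pairs}, where Theorems~\ref{thm:ES} and~\ref{thm:expand} are proved.

These results have limits.
The proofs use the order of the real line, so they do not improve the bounds over $\CC$.
They give nothing new for the equation $w=x+yz$, which falls under \ref{case:add}.
We also do not expect our exponents to be sharp.

\subsection*{A note on our methods}

We count pairs of solutions that agree in the first coordinate and are close in the other three.
Restricting to close pairs is the proximity method of Solymosi and Zahl \cite{SoZ}.
The idea of combining it with the incidence bound of Sharir and Zahl \cite{ShZ} appears in the work of Raz \cite{Raz}.

Eliminating the common coordinate turns each pair into an incidence between a point and a plane curve with four parameters.
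Three further steps are then needed.
We determine when these parameters are independent, using Lie's classification of vector fields on a line.
We control the pairs whose parameters lie on an exceptional hypersurface, which in four variables could contain every close pair.
Finally, we verify independence for all space curves of degree at least $5$ by a monodromy argument.
For quartics the parameters are always dependent.
There we bound the resulting multiplicities by a second application of the incidence theorem, and this is what gives the better exponent.

\subsection*{Notation}

Implicit constants depend on the curve, polynomial or sheet under discussion and on $\eps$, but never on the finite sets.
The value of $\eps>0$ is arbitrarily small and may change from line to line.
An irreducible real curve is the set of real points of an irreducible complex curve with infinitely many real points, and its degree is that of the complex curve.
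A statement about a \emph{general} object holds outside a proper subvariety.
A \emph{Nash} function is one that is analytic and semi-algebraic.

\section{Tools from incidence geometry and real algebraic geometry}\label{sec:tools}

\subsection{Incidences}

\begin{theorem}[Sharir--Zahl {\cite[Theorem~1.3]{ShZ}}]\label{thm:SZ}
Let $\mathcal F$ be a variety of dimension $s\ge2$ in the projective space of real bivariate polynomials of bounded degree.
The number of incidences between $m$ points in $\RR^2$ and $N$ curves defined by pairwise coprime members of $\mathcal F$ is
\[ O\Bigl(m^{\frac{2s}{5s-4}}N^{\frac{5s-6}{5s-4}+\eps}+m^{2/3}N^{2/3}+m+N\Bigr), \]
where the constant depends only on $\mathcal F$ and $\eps$.
\end{theorem}

Taking $s=3$ and solving for $N$ gives the following.

\begin{corollary}\label{cor:rich}
Suppose that $s=3$, $m\le M$ and $N\le M^2$, and that each curve contains at least $t$ of the points, where $t$ exceeds a sufficiently large constant.
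Then
\[ N=O\bigl(M^{3+\eps}t^{-11/2}+M^2t^{-3}+Mt^{-1}\bigr). \]
\end{corollary}

\subsection{Semi-algebraic sets}

We use cylindrical decomposition and the following standard consequences of it \cite{BCR}.
A semi-algebraic set of dimension $j$ contains $O(n^j)$ points of any product of $n$-element sets.
A semi-algebraic map with discrete fibres has fibres of bounded size.
Given finitely many semi-algebraic maps on a semi-algebraic set, the set can be partitioned into finitely many Nash manifolds on which each map is Nash and has constant rank.

The next lemma is a special case of \cite[Theorem~A.2]{SoT}.

\begin{lemma}\label{lem:boxes}
Cut $\RR^3$ into open boxes by fewer than $r$ planes perpendicular to each coordinate axis.
The zero set of a non-zero polynomial of bounded degree meets $O(r^2)$ of the boxes.
\end{lemma}

\section{Sheets}\label{sec:sheets}

\subsection{Additive sheets and sheets of full rank}

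A \emph{sheet} is a graph $X=\{w=\phi(x,y,z)\}$, where $\phi$ is a Nash function on an open cylindrical cell $\sigma\subseteq\RR^3$, and $\phi_x,\phi_y,\phi_z$ vanish nowhere.
Locally, a sheet is a graph over any three of its coordinates.
We write $p=(y,z)$ and
\[ \xi=\phi_y/\phi_x,\qquad \eta=\phi_z/\phi_x. \]
Put
\[ T=\{(x,p,p'):(x,p)\in\sigma,\ (x,p')\in\sigma\}. \]
This is an open subset of $\RR^5$.
It is connected, since $\sigma$ and its sections $x=\text{const}$ are connected.
On $T$, a prime on $\phi$, $\xi$, $\eta$ or their derivatives means evaluation at $(x,p')$ instead of $(x,p)$.

Let $W$ be the Wronskian of $\xi,\eta,\xi',\eta'$ with respect to $x$.
We say that $X$ has \emph{full rank} if $W$ is not identically zero on $T$.
Recall that analytic functions on an interval are linearly dependent exactly when their Wronskian vanishes identically.

We call $X$ \emph{additive} if, after some permutation of the four coordinates, a non-empty open subset of $X$ is tangent to an analytic vector field
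\begin{equation}\label{eq:field}
\zeta(x)\,\partial_x+\mu(y,z)\,\partial_y+\nu(y,z)\,\partial_z
\end{equation}
that is not identically zero.
In the permuted coordinates, tangency means that
\begin{equation}\label{eq:tangent}
\zeta+\mu\xi+\nu\eta=0.
\end{equation}
In particular, $\mu$ and $\nu$ are not both identically zero.

\subsection{The exceptional forms}

\begin{lemma}\label{lem:additive}
An additive sheet contains a graph as in Theorem~\ref{thm:ES}\ref{case:add}.
\end{lemma}

\begin{proof}
Near a suitable point there are coordinates $u,v$ in the $(y,z)$-plane in which $\mu\partial_y+\nu\partial_z=-\partial_u$.
If $\zeta\equiv0$, then $\phi$ is a function of $x$ and $v$ alone, which is a special case of the required form.
Otherwise we may assume that $\zeta\ne0$, and choose $\alpha(x)$ with derivative $1/\zeta$.
The field \eqref{eq:field} becomes $\partial_\alpha-\partial_u$, so $\phi$ is a function of $\alpha+u$ and $v$.
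\end{proof}

\begin{prop}\label{prop:Lie}
A sheet that is neither additive nor of full rank contains a graph as in Theorem~\ref{thm:ES}\ref{case:proj}.
\end{prop}

\begin{proof}
We work in a small box $I\times\Omega\subseteq\sigma$.
For $p\in\Omega$, let $U(p)$ be the space of functions on $I$ spanned by $\xi(\cdot,p)$ and $\eta(\cdot,p)$.
If every $U(p)$ is one-dimensional, then \eqref{eq:tangent} has a solution with $\zeta=0$, and $X$ is additive.
So after shrinking $\Omega$ we may assume that every $U(p)$ is two-dimensional.

Since $W\equiv0$, any two of the spaces $U(p)$ intersect non-trivially.
Pairwise intersecting lines in a projective space are concurrent or coplanar.
A non-zero function $\zeta$ common to all the $U(p)$ would again solve \eqref{eq:tangent}.
Therefore the $U(p)$ lie in a three-dimensional space $V$ and have no common non-zero element.
The second property says that the bivectors $\xi(\cdot,p)\wedge\eta(\cdot,p)$ span $\bigwedge^2V$.

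The fields $\partial_y-\xi\partial_x$ and $\partial_z-\eta\partial_x$ annihilate $\phi$.
Their bracket is a multiple of $\partial_x$ that annihilates $\phi$, so it vanishes.
This gives
\[ \xi\eta_x-\eta\xi_x=\eta_y-\xi_z. \]
For each $p$, the right-hand side belongs to $V$, as $\xi$ and $\eta$ are analytic maps from $\Omega$ to $V$.
Since the bivectors span $\bigwedge^2V$, it follows that $V\partial_x$ is closed under the Lie bracket.

By Lie's classification \cite[Chapter~2]{Olver}, a three-dimensional Lie algebra of analytic vector fields on an interval is spanned by $\partial_\alpha$, $\alpha\partial_\alpha$, $\alpha^2\partial_\alpha$ in a suitable coordinate $\alpha$ on a subinterval.
On a level set of $\phi$ we have $dx=-\xi\,dy-\eta\,dz$, which in this coordinate is a Riccati equation along any path in $\Omega$.
Fix $p_0\in\Omega$, and define $\beta$ by $\beta(\phi(x,p_0))=\alpha(x)$.
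The flow of a Riccati equation is linear fractional.
Hence, for $p$ near $p_0$, the value $\beta(\phi(x,p))$ is a linear fractional function of $\alpha(x)$ with coefficients analytic in $p$.
\end{proof}

\section{Close pairs}\label{sec:pairs}

In this section, $X$ is a sheet, $A,B,C,D$ are finite sets of reals, and $S$ is a subset of $X\cap(A\times B\times C\times D)$.
Given a positive integer $r$, we split each of $B,C,D$ into at most $r$ \emph{blocks} of consecutive elements, with sizes as equal as possible.
Two elements are \emph{close} if they lie in the same block.
Let $M_B,M_C,M_D$ be the numbers of ordered pairs of close elements of $B,C,D$, and let $M$ be the largest of these numbers.

A \emph{close pair} is an ordered pair of points $(x,y,z,w)$ and $(x,y',z',w')$ of $S$, not necessarily distinct, in which $y,z,w$ are close to $y',z',w'$, respectively.
Its \emph{parameter} is $\tau=(y,z,y',z')$.
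We identify the pair with the point $(x,\tau)$ of $T$.

\subsection{Finding close pairs}

\begin{lemma}\label{lem:many}
There are $\Omega\bigl(|S|^2/(|A|r^2)\bigr)$ close pairs.
\end{lemma}

\begin{proof}
Choose a non-zero polynomial that vanishes on $X$.
By continuity we may divide out all factors of the form $x-a$.
Then each section $x=a$ of $X$ lies on a surface of bounded degree, and by Lemma~\ref{lem:boxes} it meets $O(r^2)$ products of blocks.
Thus $S$ splits into $O(|A|r^2)$ classes, and any two points in a class form a close pair.
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

We next show that the close pairs cannot all have their parameters on a prescribed hypersurface.

\begin{lemma}\label{lem:bad}
Suppose that $X$ is not additive, and let $H\in\RR[y,z,y',z']$ be non-zero.
There is a semi-algebraic set $E\subset X$ of dimension at most $2$, depending only on $X$ and $H$, such that if $S\cap E=\emptyset$, then only $O(|S|+M^2)$ close pairs satisfy $H(\tau)=0$.
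\end{lemma}

\begin{proof}
The set $Y=\{(x,\tau)\in T:H(\tau)=0\}$ has dimension at most $4$.
Writing $w=\phi$ and $w'=\phi'$, consider the following maps on $Y$:
\[ \pi_1=(x,y,z,w),\quad \pi_2=(x,y',z',w'),\quad \pi_y=(y,y',w,w'),\quad \pi_z=(z,z',w,w'). \]
Partition $Y$ into finitely many Nash manifolds $Y_i$ on which all four maps have constant rank.
Let $E$ be the union of those images $\pi_1(Y_i)$ and $\pi_2(Y_i)$ that have dimension at most $2$.
Any $Y_i$ that contains a close pair then has dimension $3$ or $4$.

If $\dim Y_i=3$, then $\pi_1$ is an immersion on it.
The fibres of $\pi_1$ have bounded size, so $Y_i$ contains $O(|S|)$ close pairs.
If $\dim Y_i=4$ and one of $\pi_y,\pi_z$ is an immersion, then for the same reason $Y_i$ contains $O(M^2)$ close pairs.
It remains to show that $X$ is additive if $\dim Y_i=4$ and neither $\pi_y$ nor $\pi_z$ is an immersion.

In that case $Y_i$ contains a product $I\times\Sigma$, where $I$ is an interval and $\Sigma=\{h=0\}$ is a small piece of a smooth analytic hypersurface in $\RR^4$, with $dh\ne0$.
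We may assume that each partial derivative of $h$ vanishes either everywhere or nowhere on $\Sigma$.
A non-zero tangent vector in the kernel of $d\pi_z$ satisfies $\dot z=\dot z'=0$ and $-\dot x=\xi\dot y=\xi'\dot y'$.
Since $\xi$ and $\xi'$ do not vanish, $(\dot y,\dot y')$ is a non-zero multiple of $(\xi',\xi)$.
Arguing in the same way for $\pi_y$, we obtain
\begin{equation}\label{eq:kernel}
h_y\xi'+h_{y'}\xi=0,\qquad h_z\eta'+h_{z'}\eta=0\qquad\text{on }I\times\Sigma.
\end{equation}
In particular, $h_y$ and $h_{y'}$ vanish together, and so do $h_z$ and $h_{z'}$.

Suppose first that $h_z$ and $h_{z'}$ vanish on $\Sigma$.
Then $\Sigma$ is given by an equation $y'=\chi(y)$, and \eqref{eq:kernel} becomes
\[ \xi(x,y,z)=\frac{d\chi}{dy}\,\xi(x,\chi(y),z'). \]
So $\xi$ does not depend on $z$, and $X$ is locally tangent to $\xi(x,y)\partial_x-\partial_y$.
This field has the form \eqref{eq:field} with $\zeta=0$ after a permutation of the coordinates, so $X$ is additive.
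The case where $h_y$ and $h_{y'}$ vanish is the same.

Suppose now that none of the four derivatives vanishes.
The fields
\[ v_1=h_{y'}\partial_y-h_y\partial_{y'},\qquad v_2=h_{z'}\partial_z-h_z\partial_{z'},\qquad v_3=h_{z'}\partial_{y'}-h_{y'}\partial_{z'} \]
form a basis of each tangent space of $\Sigma$.
Eliminate $x$ locally to write $w'=g(\tau,w)$.
For fixed $w$ we have
\[ dg=\phi_x'\,(\xi'\,dy'+\eta'\,dz'-\xi\,dy-\eta\,dz). \]
By \eqref{eq:kernel}, it follows that
\begin{equation}\label{eq:v3}
v_1g=v_2g=0,\qquad v_3g=h_{z'}\phi_y'-h_{y'}\phi_z'.
\end{equation}
The projection of $\Sigma$ to the $p'$-plane is a submersion.
So if $v_3g\equiv0$, then $\phi_y/\phi_z$ is independent of $x$, and $X$ is additive.

Otherwise, shrink $\Sigma$ and choose $w_0$ so that the function $t(\tau)=g(\tau,w_0)$ satisfies $v_3t\ne0$.
The level surfaces of $t$ in $\Sigma$ are tangent to $v_1$ and $v_2$.
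By \eqref{eq:v3}, we can therefore write $g(\tau,w)=\gamma(t(\tau),w)$ locally.
Fix a level $t_0$, and define $\zeta$ by
\[ \zeta(\gamma(t_0,w))=\frac{\partial\gamma}{\partial t}(t_0,w). \]
The surface $t=t_0$ projects locally diffeomorphically to the $p'$-plane, because $h_y$ and $h_z$ are non-zero.
On this surface, \eqref{eq:v3} reads
\[ \zeta(\phi')=\mu\,\phi_y'+\nu\,\phi_z',\qquad\text{where }\mu=\frac{h_{z'}}{v_3t},\quad \nu=-\frac{h_{y'}}{v_3t}, \]
and $\mu,\nu$ may be regarded as functions of $p'$.
Hence an open subset of $X$ is tangent to $\zeta(w)\partial_w+\mu(y,z)\partial_y+\nu(y,z)\partial_z$.
This is \eqref{eq:field} with $x$ and $w$ interchanged, so $X$ is additive.
\end{proof}

\begin{prop}\label{prop:transfer}
Let $X$ be a sheet that is not additive, let $H\in\RR[y,z,y',z']$ be non-zero, and let $\theta\ge0$.
Suppose that the number of close pairs with $H(\tau)\ne0$ is always $O(M^{2+\theta+\eps})$.
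Then $X$ contains
\[ O\bigl(n^{5(2+\theta)/(4+\theta)+\eps}\bigr) \]
points of any product of four $n$-element sets.
\end{prop}

\begin{proof}
The set $E$ of Lemma~\ref{lem:bad} contains $O(n^2)$ points of the product.
Let $S$ consist of the other points of the product on $X$, and let $K\ge1$ be a large constant.
We may assume that $|S|\ge Kn$.
Since $|S|\le n^3$, the integer $r=\lfloor(|S|/Kn)^{1/2}\rfloor$ lies between $1$ and $n$.

By Lemma~\ref{lem:many} there are $\Omega(K|S|)$ close pairs.
By Lemma~\ref{lem:bad} and the hypothesis there are $O(|S|+M^{2+\theta+\eps})$.
The constants in these two estimates do not depend on $K$, so for large $K$ we obtain $|S|=O(M^{2+\theta+\eps})$.
Finally, $M\le2n^2/r=O(n^{5/2}|S|^{-1/2})$, and solving for $|S|$ gives the result.
\end{proof}

\subsection{Close pairs as incidences}

The determinant in the next proof detects repeated curves, much as a $2\times2$ determinant does in \cite{RSZ4}.

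\begin{lemma}\label{lem:incidences}
Suppose that $X$ has full rank.
There is a non-zero $H\in\RR[y,z,y',z']$ such that the number of close pairs with $H(\tau)\ne0$ is
\[ O\bigl(m^{1/2}N^{7/8+\eps}+m^{2/3}N^{2/3}+m+N\bigr), \]
where $m=M_D$ and $N=M_BM_C$.
\end{lemma}

\begin{proof}
The map $\Phi(x,\tau)=(\tau,\phi,\phi')$ is a Nash immersion of the connected $5$-manifold $T$ into $\RR^6$.
The polynomials vanishing on its image thus form a prime ideal of height $1$, generated by an irreducible $G\in\RR[\tau,w,w']$.
Write $G_1,\dots,G_4$ for the derivatives of $G$ with respect to $y,z,y',z'$.
Differentiating $G\circ\Phi=0$, we find that on $T$
\[ G_w\phi_x=-G_{w'}\phi_x'=:\lambda,\qquad (G_1,G_2,G_3,G_4)=\lambda\,(-\xi,-\eta,\xi',\eta'). \]
The function $\lambda$ is not identically zero, since $G$ does not divide all of its own derivatives.
Define
\[ \mathcal D=G_w\partial_{w'}-G_{w'}\partial_w,\qquad R=\det\bigl(\mathcal D^{\,i-1}G_j\bigr)_{1\le i,j\le4}. \]
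The derivation $\mathcal D$ pulls back to $\rho\,\partial_x$ on $T$, where $\rho=\lambda/(\phi_x\phi_x')$.
Therefore $R\circ\Phi=\lambda^4\rho^6W$, which is not identically zero.
So $G$ and $R$ are coprime, and their common zeros in $\CC^6$ form a variety of dimension at most $4$.

The points $\tau\in\CC^4$ over which this variety has an infinite fibre form a set of dimension at most $3$.
Let $H$ be a non-zero real polynomial that vanishes on this set.
If $H(\tau)\ne0$, then $G_\tau:=G(\tau,\cdot,\cdot)$ is not the zero polynomial, as otherwise $R(\tau,\cdot,\cdot)$ would be zero too.

Let $\Gamma$ be an irreducible curve in $\CC^2$, and let $V_\Gamma$ be the variety of all $\tau\in\CC^4$ for which $G_\tau$ vanishes on $\Gamma$.
We claim that only $O(1)$ points of $V_\Gamma$ satisfy $H(\tau)\ne0$.
If there were infinitely many, one of them would be a smooth point $\tau$ of $V_\Gamma$ with a non-zero tangent vector $(t_1,\dots,t_4)$.
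Then $\sum_jt_jG_j(\tau,\cdot,\cdot)$ vanishes on $\Gamma$.
Since $\Gamma$ is a component of the curve $G_\tau=0$, the derivation $\mathcal D$ at $\tau$ preserves the ideal of $\Gamma$.
The columns of the matrix defining $R$ are thus dependent along $\Gamma$, and $R(\tau,\cdot,\cdot)$ vanishes on $\Gamma$.
This contradicts $H(\tau)\ne0$.
So the points in question are isolated in $V_\Gamma$, and B\'ezout's theorem bounds their number by $(\deg G)^4$.

At most $N$ parameters occur among the close pairs.
By the claim, those with $H(\tau)\ne0$ can be split into $O(1)$ classes, in each of which the polynomials $G_\tau$ are pairwise coprime.
These polynomials belong to a $4$-dimensional family.
Each close pair gives an incidence between the curve $G_\tau=0$ and one of the $m$ points $(w,w')$.
As $\phi_x\ne0$, each incidence comes from $O(1)$ values of $x$.
Now apply Theorem~\ref{thm:SZ} with $s=4$ to each class.
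\end{proof}

The bound in Lemma~\ref{lem:incidences} is $O(M^{9/4+\eps})$, so Proposition~\ref{prop:transfer} applies with $\theta=1/4$.

\begin{corollary}\label{cor:sheet}
A sheet of full rank that is not additive contains $O(n^{45/17+\eps})$ points of any product of four $n$-element sets.
\end{corollary}

\subsection{Proofs of Theorems~\ref{thm:ES} and~\ref{thm:expand}}

\begin{proof}[Proof of Theorem~\ref{thm:ES}]
The polynomial $F$ is coprime to each of its partial derivatives.
By cylindrical decomposition, its real zero set is therefore the union of finitely many sheets and a set of dimension at most $2$.
The latter contains $O(n^2)$ points of $A\times B\times C\times D$.
If some sheet is additive or fails to have full rank, then \ref{case:add} or \ref{case:proj} holds, by Lemma~\ref{lem:additive} and Proposition~\ref{prop:Lie}.
Otherwise Corollary~\ref{cor:sheet} gives \ref{case:bound}.
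\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expand}]
Let $D=f(A\times B\times C)$, and assume that $n$ is large.
By hypothesis, no partial derivative of $f$ is zero, and the Wronskian $W$ formed from $\phi=f$ is a non-zero rational function.
So the graph of $f$ is the union of a set of dimension at most $2$ and finitely many sheets of full rank.
One of these sheets contains a set $S$ of $\Omega(n^3)$ points of $A\times B\times C\times D$.
Let $H$ be given by Lemma~\ref{lem:incidences}, and take $r=\lfloor n/K\rfloor$ for a large constant $K$.

Lemma~\ref{lem:many} gives $\Omega(K^2n^3)$ close pairs.
The blocks of $B$ and $C$ have $O(K)$ elements.
For each of the at most $r^2$ choices of a block of $B$ and a block of $C$, the Schwartz--Zippel lemma allows only $O(K^3)$ parameters with $H(\tau)=0$.
Each parameter belongs to at most $n$ close pairs, so $O(Kn^3)$ close pairs satisfy $H(\tau)=0$.
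If $K$ is large enough, at least $n^3$ close pairs remain.

We now have $N=O(n^2)$, and Lemma~\ref{lem:incidences} gives
\[ n^3=O\bigl(m^{1/2}n^{7/4+\eps}+m^{2/3}n^{4/3}+m+n^2\bigr). \]
Hence $m=\Omega(n^{5/2-\eps})$.
Since $m=O(|D|^2/n+|D|)$, the theorem follows.
\end{proof}

The hypothesis of Theorem~\ref{thm:expand} is easy to test.
Suppose that, for general $p$ and $p'$, the polynomials $f_x(\cdot,p)$ and $f_x(\cdot,p')$ are coprime, and that $f_x(\cdot,p)$ divides no non-trivial linear combination of $f_y(\cdot,p)$ and $f_z(\cdot,p)$.
Clearing denominators then shows that the four functions are independent.
This applies to $(x-y)^2+(q(x)-z)^2$ when $\deg q\ge2$, where $f_x$ has larger degree in $x$ than $f_y$ and $f_z$.
It also applies to $x^3+yx^2+zx$.
As $W\not\equiv0$ is a Zariski open condition on $f$, the second example shows that the hypothesis holds generically in every degree at least $3$.

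\section{Coplanar quadruples}\label{sec:quad}

Let $\delta$ be an irreducible non-planar real curve of degree $k$.
We use the same letter for its complexification.
A twisted cubic has no coplanar quadruples, so we assume that $k\ge4$.
The classical facts about plane sections used below can be found in \cite[Chapter~III, \S1]{ACGH}.

\subsection{Reduction to sheets}

Call a plane \emph{transversal} if it meets $\delta$ in $k$ distinct complex points, and \emph{admissible} if in addition no three of these are collinear.
A general plane is admissible, and the collinear triples of distinct points of $\delta$ form a set of dimension at most $1$.
It follows that the coplanar quadruples that do not span an admissible plane form a set of dimension at most $2$.
So do the coplanar quadruples containing any given point.
Such sets account for $O(n^2)$ quadruples of our $n$ points.

Apart from finitely many points, the real part of $\delta$ is a finite union of regularly parametrised Nash arcs.
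Choose four of them, with repetition allowed, and lift them to vector-valued functions $a(x),b(y),c(z),d(w)$ in $\RR^4$.
Coplanarity is the equation $F:=\det(a,b,c,d)=0$.
At a quadruple spanning an admissible plane, write
\[ \Pi(v)=\det(a,b,c,v),\qquad d=\lambda_aa+\lambda_bb+\lambda_cc. \]
With dots denoting derivatives along the arcs, we have
\begin{equation}\label{eq:partials}
F_x=-\lambda_a\Pi(\dot a),\qquad F_y=-\lambda_b\Pi(\dot b),\qquad F_z=-\lambda_c\Pi(\dot c),\qquad F_w=\Pi(\dot d).
\end{equation}
All four are non-zero by admissibility.
Thus all but $O(n^2)$ of the coplanar quadruples lie on finitely many sheets, which we call the \emph{sheets of $\delta$}.

\subsection{Curves of degree at least five}

Given a plane through two points $b,c\in\delta$, we call its other intersections with $\delta$ \emph{residual}.

\begin{lemma}\label{lem:pencil}
Let $k\ge5$ and let $b,c$ be a general pair of complex points of $\delta$.
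The line $bc$ meets $\delta$ nowhere else, and the pencil of planes through it has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item All but finitely many of its planes are admissible.
\item One of its planes is simply tangent to $\delta$ at a residual point, and crosses $\delta$ transversally at $k-2$ other smooth points.\label{item:tangent}
\item Its monodromy group on the $k-2$ residual points is the full symmetric group.\label{item:monodromy}
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is the trisecant lemma.
The planes that are not admissible form a family of dimension at most $2$, and each contains finitely many pairs of points of $\delta$.
This gives (a).

A general tangent plane is simply tangent at one point and crosses $\delta$ transversally at $k-2$ smooth points.
These do not all lie on the tangent line, as $\delta$ is not planar.
Choose $b$ and $c$ among them, with $b$ off the tangent line.
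We obtain a $2$-dimensional family of triples consisting of a plane and two points.
The line $bc$ is not tangent to $\delta$, so it lies in only finitely many tangent planes.
Hence each pair $(b,c)$ occurs finitely often in the family, and a general pair occurs.
This proves (b).

The monodromy group of the general plane section of $\delta$ is the symmetric group $S_k$.
So when $b$, $c$ and the plane all vary, the monodromy group on the residual points is $S_{k-2}$.
Over a Zariski open set of pairs $(b,c)$, the pencils with their non-transversal planes removed form a locally trivial fibration.
The monodromy group of a single pencil is therefore a normal subgroup of $S_{k-2}$.
It contains a transposition by (b), so it is the whole group.
\end{proof}

\begin{prop}\label{prop:five}
If $k\ge5$, then every sheet of $\delta$ has full rank and is not additive.
\end{prop}

\begin{proof}
Equation \eqref{eq:tangent} makes $\xi,\eta,\xi',\eta'$ linearly dependent for all nearby $p,p'$.
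Since coplanarity is symmetric in the four points, it suffices to show that $W$ cannot vanish identically on an open subset of $T$.
Suppose that it does.
Then it also vanishes for nearby complex values of the variables.

Choose such values of $p$ and $p'$ so that the corresponding pairs $(b,c)$ and $(b',c')$ are jointly general.
There is a non-trivial relation with constant coefficients
\begin{equation}\label{eq:relation}
\mu\xi+\nu\eta=\mu'\xi'+\nu'\eta'
\end{equation}
between functions of $x$.
By symmetry we may assume that $(\mu,\nu)\ne(0,0)$.
Take a plane through $bc$ as in Lemma~\ref{lem:pencil}\ref{item:tangent}, with point of tangency $d_0$.
Since $k\ge5$, it has another residual point $a_0$.
Since $(b',c')$ is general, the plane through $a_0,b',c'$ is transversal.

Let $Z$ be the curve of ordered pairs $(a,d)$ of distinct residual points in a common plane through $bc$.
It is irreducible by Lemma~\ref{lem:pencil}\ref{item:monodromy}.
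We pass to its smooth projective model, and view it as a branched cover of the normalisation of $\delta$ by $(a,d)\mapsto a$.
Define $Z'$ in the same way from $b'c'$.
By \eqref{eq:partials}, the left-hand side of \eqref{eq:relation} is
\begin{equation}\label{eq:theta}
\Theta(a,d)=\frac{\mu\,\Pi(\dot b)\,\lambda_b+\nu\,\Pi(\dot c)\,\lambda_c}{\Pi(\dot a)\,\lambda_a}.
\end{equation}
The expression $\Theta\,\partial_x$ does not depend on the local coordinate $x$ at $a$, and is meromorphic on $Z$.
The right-hand side similarly gives $\Theta'\partial_x$ on $Z'$.
By analytic continuation, the two agree on a component of the fibre product of $Z$ and $Z'$.
This component maps onto $Z$, so it has a point above $(a_0,d_0)$.

As $a$ moves away from $a_0$, the point $d_0$ splits into two residual points $d_1,d_2$, which are interchanged when $a$ circles $a_0$.
On the other hand, $Z'$ is unramified above $a_0$, so on each of its local branches $\Theta'$ is a single-valued function of $a$.
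We conclude that
\[ \Theta(a,d_1)=\Theta(a,d_2)\qquad\text{for all $a\ne a_0$ near $a_0$}. \]

For fixed $a$, the numerator and denominator in \eqref{eq:theta} are independent linear forms in the point $d$ of the plane $\Pi$.
Their common zero is
\[ o(\Pi)=\nu\,\Pi(\dot c)\,b-\mu\,\Pi(\dot b)\,c, \]
a point of the line $bc$ that depends only on the plane.
The level sets of $\Theta(a,\cdot)$ are the lines through this point.
Hence $o(\Pi),d_1,d_2$ are collinear.

This is an algebraic condition on the pair $(d_1,d_2)\in Z$.
It holds for infinitely many pairs, and so on all of $Z$.
An admissible plane through $bc$ has at least three residual points, none of them on $bc$.
They must now all lie on one line through $o(\Pi)$, which is a contradiction.
\end{proof}

\subsection{Quartics of the second species}

Let $\delta$ be a quartic of the second species.
It is rational, and by \cite[Proposition~3.1, Lemmas~3.2 and~3.4]{LS} it has a real parametrisation in which four distinct points with parameters $x,y,z,w$ are coplanar exactly when
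\[ (xw,\ x+w,\ 1)\;\Omega\begin{pmatrix}yz\\y+z\\1\end{pmatrix}=0,
\qquad
\Omega=\begin{pmatrix}1&\kappa_1&\kappa_2\\ \kappa_1&\kappa_2&\kappa_3\\ \kappa_2&\kappa_3&\kappa_4\end{pmatrix}, \]
for some real $\kappa_i$ with $\det\Omega\ne0$.
We use this parameter on the sheets of $\delta$.
Put $(m_0,m_1,m_2)=(yz,\,y+z,\,1)\,\Omega$.
Then $x\mapsto\phi(x,y,z)$ is the linear fractional involution with matrix
\[ J(y,z)=\begin{pmatrix}-m_1&-m_2\\ m_0&m_1\end{pmatrix}. \]
The linear map sending $(yz,y+z,1)$ to $J(y,z)$ is an isomorphism onto the space $\sltwo$ of matrices of trace zero.

\begin{lemma}\label{lem:quarticadd}
No sheet of $\delta$ is additive.
\end{lemma}

\begin{proof}
By symmetry we need not permute the coordinates.
The fields $\xi\partial_x$ and $\eta\partial_x$ are the infinitesimal linear fractional maps given by $J^{-1}J_y$ and $J^{-1}J_z$.
Modulo scalar matrices, these are non-zero multiples of $[J,J_y]$ and $[J,J_z]$.
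For $y\ne z$, the matrices $J,J_y,J_z$ form a basis of $\sltwo$.
The two commutators then form a basis of the orthogonal complement $J^\perp$ under the trace form.
As $(y,z)$ ranges over an open set, the matrices $J(y,z)$ span $\sltwo$, so the planes $J^\perp$ have no common non-zero element.
Thus \eqref{eq:tangent} forces first $\zeta=0$ and then $\mu=\nu=0$.
\end{proof}

A close pair with parameter $\tau$ satisfies $w'=g(w)$, where
\[ g=g_\tau:=J(y',z')\,J(y,z)\in\mathrm{PGL}_2(\RR). \]
Many parameters may give the same $g$.
To count them, we attach a second curve to $g$.

We work in the complex projective plane $\PP(\sltwo)$, and allow $y$ and $z$ to range over $\CC\PP^1$.
The points $J(y,y)$ form a smooth conic $\mathcal K$.
Its tangent at $J(y,y)$ is the line $\ell_y=\{J(y,z):z\in\CC\PP^1\}$, and the tangents through $J(y,z)$ are $\ell_y$ and $\ell_z$.
For $g\in\mathrm{PGL}_2(\CC)$ other than the identity, consider the line
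\[ L_g=\{J\in\PP(\sltwo):\tr(gJ)=0\}. \]
By the Cayley--Hamilton theorem, left multiplication by $g$ maps $L_g$ to itself.
We call $g$ \emph{regular} if $L_g\cap\mathcal K$ consists of two points and $g$ does not map this pair to itself.

\begin{lemma}\label{lem:regular}
There is a non-zero real polynomial $H$ such that $g_\tau$ is regular whenever $H(\tau)\ne0$.
\end{lemma}

\begin{proof}
Every element of $\mathrm{PGL}_2(\CC)$ is a product of two involutions, so the map $\tau\mapsto g_\tau$ is dominant.
Regularity is a Zariski open condition, and it is enough to find one regular element.

The coefficients of $y^4$ and $y^3$ in $\det J(y,y)$ are $\kappa_2-\kappa_1^2$ and $2(\kappa_3-\kappa_1\kappa_2)$.
If both were zero, the first two rows of $\Omega$ would be proportional.
So $\mathcal K$ is different from the conic $\mathcal N$ of singular matrices.
Choose a line $L$ that meets $\mathcal K$ and $\mathcal N$ in two points each, with $L\cap\mathcal K\ne L\cap\mathcal N$.
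The elements $g$ with $L_g=L$, together with the identity, form a one-dimensional torus.
It acts faithfully on $L$ and fixes the two points of $L\cap\mathcal N$.
Only finitely many of its elements preserve $L\cap\mathcal K$, and the others are regular.
\end{proof}

For regular $g$, the map $\psi_g\colon\CC\PP^1\to L_g$ that sends $y$ to $\ell_y\cap L_g$ is a double cover, branched over $L_g\cap\mathcal K$.
Define
\[ \Gamma_g=\{(y,y'):\psi_g(y')=g\,\psi_g(y)\}. \]

\begin{lemma}\label{lem:second}
As $g$ ranges over the regular real elements, the $\Gamma_g$ are distinct irreducible curves, defined by real polynomials from a $3$-dimensional family.
If $g_\tau=g$ is regular, then $(y,y')\in\Gamma_g$, and $\tau$ is determined by $g$, $y$ and $y'$.
\end{lemma}

\begin{proof}
The double covers $\psi_g$ and $g\psi_g$ have different branch sets.
Their fibre product $\Gamma_g$ is therefore irreducible.
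Write $\ell_y=\{J:\tr(Q(y)J)=0\}$, where $Q(y)\in\sltwo$ is real and quadratic in $y$.
Then $\psi_g(y)=[Q(y),g]$, and $\Gamma_g$ has the equation
\[ \tr\bigl(Q(y')\,g\,[Q(y),g]\bigr)=0. \]
It has no repeated factor, since a general $y$ gives two distinct values of $y'$.

We next recover $g$ from $\Gamma_g$.
If these two values are $y_1'$ and $y_2'$, then $J(y_1',y_2')=g\psi_g(y)$.
As $y$ varies, such points fill out $L_g$.
So $\Gamma_g$ determines $L_g$ and $\psi_g$.
It then determines $g=\psi_g(y')\psi_g(y)^{-1}$, where $(y,y')$ is a general point of $\Gamma_g$.

Finally, suppose that $g=g_\tau$.
As $J(y,z)^2$ is scalar, $gJ(y,z)=J(y',z')$ in $\PP(\sltwo)$.
Hence $J(y,z)$ and $J(y',z')$ lie on $L_g$, and they equal $\psi_g(y)$ and $\psi_g(y')$.
This shows that $(y,y')\in\Gamma_g$, and it determines $z$ and $z'$.
\end{proof}

\begin{prop}\label{prop:quartic}
With $H$ as in Lemma~\ref{lem:regular}, a sheet of $\delta$ has $O(M^{20/9+\eps})$ close pairs with $H(\tau)\ne0$.
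\end{prop}

\begin{proof}
Let $e(g)$ be the number of parameters $\tau$ of such pairs with $g_\tau=g$.
Then $\sum_ge(g)\le M^2$, and in particular at most $M^2$ maps $g$ occur.
For each of them, let $t_1(g)$ be the number of pairs of close elements of $B$ on $\Gamma_g$.
Let $t_2(g)$ be the number of pairs of close elements of $D$ on the graph of $g$, and put $t(g)=\max\{t_1(g),t_2(g)\}\le M$.
Lemma~\ref{lem:second} gives $e(g)\le t_1(g)$.
Since $\tau$ and $w$ determine $x$, the number of pairs to be counted is at most $\sum_ge(g)\,t_2(g)$.

Let $t_0=M^{2/9}$, which we may assume to be large.
The maps with $t(g)\le t_0$ contribute at most $t_0M^2$.
The curves $\Gamma_g$ are distinct irreducible members of a $3$-dimensional family, and so are the graphs of the maps $g$.
Applying Corollary~\ref{cor:rich} to both families, we see that for $t\ge t_0$ there are
\[ O\bigl(M^{3+\eps}t^{-11/2}+M^2t^{-3}+Mt^{-1}\bigr) \]
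maps with $t<t(g)\le2t$.
Each contributes at most $4t^2$.
Summing over dyadic values of $t$ between $t_0$ and $M$, we obtain a total of
\[ O\bigl(t_0M^2+M^{3+\eps}t_0^{-7/2}+M^2\bigr)=O(M^{20/9+\eps}).\qedhere \]
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:curves} and Corollary~\ref{cor:circles}}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
It suffices to bound the number of quadruples on each sheet of $\delta$.
Their parameters lie in a product of four $n$-element sets.
If $k\ge5$, Proposition~\ref{prop:five} and Corollary~\ref{cor:sheet} give the bound $O(n^{45/17+\eps})$.
If $\delta$ is a quartic of the second species, Lemma~\ref{lem:quarticadd} and Proposition~\ref{prop:quartic} allow us to apply Proposition~\ref{prop:transfer} with $\theta=2/9$.
This gives the bound $O(n^{50/19+\eps})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:circles}]
Inverse stereographic projection takes $\gamma$ to an irreducible curve on a sphere, and concyclic quadruples to coplanar ones.
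Let $\gamma$ have degree $e$ and multiplicity $j$ at each of the two circular points at infinity, so that $2j\le e$.
A general circle meets $\gamma$ in $2(e-j)$ other complex points, and this number is the degree of the image curve.
The curves excluded in the statement are exactly those with $e-j\le2$.
For all others the image has degree at least $6$.
It is then not a plane section of the sphere, and Theorem~\ref{thm:curves} applies.
\end{proof}

\end{document}
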